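\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}
\def\la{\lambda}\def\si{\sigma}\def\ta{\tau}\def\Th{\Theta}\def\La{\Lambda}
\def\N{\mathbb N}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cC{\mathcal C}
\def\sx{\mathsf x}\def\sy{\mathsf y}
\newcommand{\E}[1]{\textup{(E$_{#1}$)}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title[Arc-differentiable functions and the speed of escape]
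{Arc-differentiable functions and the speed of escape from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rainer bounded the number of derivatives along smooth curves that are needed to control $n$ derivatives of a function on a H\"older set or a subanalytic set. His bounds describe the worst case among sets of a given cuspidality. We study the loss of regularity on an individual set. We prove in every dimension that the loss is at most a factor $\mu$ if polynomial curves can move away from the boundary at a speed determined by $\mu$. For H\"older sets and simple fat subanalytic sets in the plane this condition is also necessary, so that it gives the exact loss. For planar subanalytic sets we obtain a closed formula; on the horn $x^{5/3}\le y\le x^{4/3}$ the loss is $64/21$. In dimension three necessity fails.
\end{abstract}

\maketitle

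\section{Introduction}

On an open subset of $\R^d$, the H\"older regularity of a function can be read off without any loss from its composites with smooth curves. This is Boman's theorem \cite{Boman}. Its $\cC^\infty$-version was extended to convex sets by Kriegl \cite{Kriegl}, and to H\"older sets and simple fat subanalytic sets by Rainer \cite{R19}. On such sets derivatives are lost, because curves have to slow down near the boundary. Rainer \cite[Theorems A and C]{R21} estimated the loss as follows. Put $p(\al)=\lceil 2/\al\rceil$ and $q(\al)=\lceil 1/\al\rceil$, and let $f:X\to\R$ be of class $\cC^{np(\al),\be}$ along all smooth curves in $X$.
\begin{enumerate}
\item If $X$ has $\al$-H\"older boundary, then $f\in\cC^{n,\al\be/(2q(\al))}(X)$.
\item If $X$ is simple, fat, compact and subanalytic, with UPC-index $\al$, then the derivatives of $f$ up to order $n$ are bounded on $X^\circ$.
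\end{enumerate}
Examples in \cite[Section 5]{R21} show that the factor $p(\al)$ is needed for half-spaces and certain model cusps. For a given set, however, it may be far too large.

In this paper we replace $p(\al)$ by a geometric invariant $\mu(X)$ of the set. We prove that it bounds the loss in all dimensions and equals the loss for every planar set of either kind.

\subsection{Arc-differentiable functions and the escape property}

Throughout, $X\subseteq\R^d$ is compact and \emph{fat}, i.e., $X=\overline{X^\circ}$. It is an \emph{$\al$-set}, $0<\al\le1$, if near each boundary point it agrees, in suitable orthonormal coordinates, with the epigraph $\{x_d\ge\psi(x')\}$ of an $\al$-H\"older function; cf.\ \cite[Remark 2.1]{R21}. A \emph{H\"older set} is an $\al$-set for some $\al$. We call $X$ \emph{simple} if each of its points has arbitrarily small neighborhoods that meet $X^\circ$ in a connected set.

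For $s>0$ and a compact interval $I$, the H\"older--Zygmund space $\La^s(I)$ consists of the continuous $g:I\to\R$ for which
\[
 \|g\|_{\La^s(I)}:=\sup|g|+\sup\big\{\ta^{-s}|\Delta^r_\ta g(t)| : \ta>0,\ [t,t+r\ta]\subseteq I\big\}
\]
is finite. Here $\Delta^r_\ta$ is the $r$-th difference, and all integers $r>s$ give equivalent norms. We have $\La^{k+\be}=\cC^{k,\be}$ for $0<\be<1$, and $\La^{k+1}\supseteq\cC^{k,1}$. Let
\[
 \cA^s(X):=\big\{f:X\to\R : f\circ\ga \text{ is locally in }\La^s\text{ for all }\ga\in\cC^\infty(\R,X)\big\}.
\]

We write $f\in\cC^n(X)$ if $f$ is continuous and its derivatives up to order $n$ exist on $X^\circ$ and extend continuously to $X$. If in addition $f^{(n)}$ is $\be$-H\"older on $X$, we write $f\in\cC^{n,\be}(X)$. We also use the seminorm (cf.\ \cite{GM})
\[
 [f]_{n,\be}:=\sup\Big\{\frac{|f^{(n)}(x)-f^{(n)}(y)|}{|x-y|^\be} : x\ne y\text{ lie in a common open ball contained in }X\Big\}.
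\]

Let $\de(x):=\dist(x,\R^d\setminus X)$ and $\mu\ge2$. We say that $X$ has the \emph{escape property} \E{\mu} if there are $c>0$ and $N\ge1$ such that for each $x\in X^\circ$ some polynomial curve $\ga$ of degree at most $N$ satisfies $\ga(0)=x$ and
\begin{equation}\label{eq:E}
 \de(\ga(t))\ge c\,\big(\de(x)+\de(x)^{1-1/\mu}|t|\big),\qquad |t|\le1 .
\end{equation}
Thus the distance from the boundary can be doubled in time $O(\de(x)^{1/\mu})$, along a curve that keeps moving away. The condition becomes weaker as $\mu$ grows. We set
\[
 \mu(X):=\inf\{\mu\ge2 : X\text{ has \E{\mu}}\}.
\]
Every $\al$-set has \E{2/\al}. Many have more: an inward cusp $\{x_d\ge-|x'|^\al\}$ has \E{2} for every $\al$. See Section \ref{sec:examples}.

\subsection{Main results}

\begin{maintheorem}\label{A}
Let $X\subseteq\R^d$ be a H\"older set or a subanalytic set with \E{\mu}. Let $n\in\N$, $0<\be<1$, and $f\in\cA^{\mu(n+\be)}(X)$. Then:
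\begin{enumerate}
\item The derivatives of $f$ up to order $n$ are bounded on $X^\circ$, and $[f]_{n,\be}<\infty$.
\item If $X$ is an $\al$-set, then $f\in\cC^{n,\be'}(X)$ whenever $0<\be'\le\be$ and $\be'<\al\min\{1,\be\mu/2\}$.
\item If $X$ is a H\"older set in $\R^2$ and $\mu>2$, then $f^{(n)}$ is $\be$-H\"older with respect to the inner (path length) metric of $X$.
\end{enumerate}
\end{maintheorem}

Already the worst case $\mu=2/\al$ allows one to replace, in Rainer's result (1), $p(\al)$ by $2/\al$ and the H\"older index by any number below $\al\be/2$. Our main point is that in the plane Theorem \ref{A} has a converse for each single set.

\begin{maintheorem}\label{B}
Let $X\subseteq\R^2$ be a H\"older set or a simple subanalytic set, and let $\mu>2$. The following are equivalent:
\begin{enumerate}
\item $X$ has \E{\mu}.
\item For all $n\in\N$ and $\be\in(0,1)$, each $f\in\cA^{\mu(n+\be)}(X)$ satisfies $[f]_{n,\be}<\infty$.
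\item For some $n\in\N$ and $\be\in(0,1)$, each $f\in\cA^{\mu(n+\be)}(X)$ satisfies $[f]_{n,\be}<\infty$.
\end{enumerate}
\end{maintheorem}

So the loss at one order determines the loss at all orders. For these sets we can now say exactly how many derivatives along curves are needed.

\begin{maincorollary}\label{C}
Let $X$ be as in Theorem \ref{B} and $n\ge1$. If $s>n\mu(X)$, then $f^{(n)}$ is bounded on $X^\circ$ for all $f\in\cA^s(X)$, and $\cA^s(X)\subseteq\cC^n(X)$ if $X$ is a H\"older set. If $s<n\mu(X)$, then some $f\in\cA^s(X)$ is smooth on $X^\circ$ with unbounded $f^{(n)}$.
\end{maincorollary}

A simple subanalytic set in $\R^2$ has finitely many \emph{horns}, i.e., boundary points with interior angle zero. In Section \ref{sec:normal} we attach to each horn two exponents $1<P\le Q\le\infty$, read off from the Puiseux expansions of its sides. Let $J\ge1$ be the least integer such that $[JP,JQ]$ contains an integer. With $\{\cdot\}$ denoting the fractional part, put
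\begin{equation}\label{eq:T}
 \theta_j:=\frac{\{jP\}\,(1-\{jQ\})}{\{jQ\}\,(1-\{jP\})}\quad(1\le j<J),\qquad
 T:=1-\sum_{j=1}^{J-1}\frac{\theta_1\cdots\theta_j}{j(j+1)} .
\end{equation}

\begin{maintheorem}\label{D}
Let $X\subseteq\R^2$ be simple and subanalytic. Then $\mu(X)$ is the maximum of $2P/T$ over the horns of $X$, and $\mu(X)=2$ if there are none. In particular, $\mu(X)$ is rational. Moreover, $X$ has \E{\mu(X)}.
\end{maintheorem}

For the horn $x^{3/2}\le y\le2x^{3/2}$ we have $P=Q=3/2$ and $T=1/2$, so the loss is $6$. For $x^{5/3}\le y\le x^{4/3}$ we have $P=4/3$, $Q=5/3$, and $T=7/8$. The loss is $64/21$, whereas the factor provided by \cite{R21} is at least $6$.

The implication (3)$\Rightarrow$(1) of Theorem \ref{B} is false in $\R^3$, even for semialgebraic H\"older sets; see Example \ref{ex}. We do not treat the general moduli of continuity or the flatness statements of \cite{R21}.

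\subsection{Related results}

The escape property is a relative of the UPC condition of Paw{\l}ucki and Ple\'sniak \cite{PP}, which asks for $\de(\ga(t))\ge ct^m$ on $[0,1]$; the UPC-index is $1/m$ for an integer $m$. Unlike UPC, it does not require efficient curves through the boundary points themselves. This accounts for the number $64/21$.

Cuspidality parameters also govern Markov and Sobolev type inequalities \cite{PP,BosM}. Polynomial curves of bounded degree serve as tests for analyticity on closed sets in \cite{R23}. Theorem \ref{B} resembles the Fefferman--Phong criterion \cite{FP}, in which travel times characterize subelliptic estimates. We know of no earlier necessary and sufficient condition in the present setting.

\subsection{Outline of the paper}

Section \ref{sec:pre} collects tools, and Section \ref{sec:suff} proves Theorem \ref{A}. This gives (1)$\Rightarrow$(2) in Theorem \ref{B}, and (2)$\Rightarrow$(3) is trivial. The implication (3)$\Rightarrow$(1) is proved for H\"older sets in Section \ref{sec:hoelder}. For subanalytic sets it is proved, together with Theorem \ref{D}, in Section \ref{sec:sub}. Section \ref{sec:opt} contains the proof of Corollary \ref{C} and the example in $\R^3$.

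\subsection{Notation}

We let $\N=\{0,1,\ldots\}$ and denote the standard basis of $\R^d$ by $e_1,\ldots,e_d$. The letters $c,C$ stand for positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $\osc_Ig=\max_Ig-\min_Ig$.

\section{Uniform bounds along curves}\label{sec:pre}

\subsection{Local approximation}

We use \emph{Whitney's inequality} \cite[Chapter 6]{DL}: if all $r$-th differences of a continuous function on an interval are at most $\ep$ in modulus, then it is within $C_r\ep$ of a polynomial of degree $<r$.

Suppose that a function $F$ on a cube has this property on each segment parallel to an axis. Then $F$ is within $C\ep$ of a polynomial of degree $<r$ in each variable. Indeed, if $L_i$ is Lagrange interpolation at $r$ equidistant nodes in the $i$-th variable, then $F-L_1\cdots L_eF=\sum_iL_1\cdots L_{i-1}(F-L_iF)$.

\subsection{Uniform boundedness}

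A function on an open subset of $\R^e$ that is locally $\La^s$ along all smooth curves is locally of H\"older--Zygmund class $s$. See \cite[Theorem 2]{Boman} for $s\notin\N$ and \cite[Theorem 1.1]{R22} for $s\in\N$. This applies to $f\circ\Phi$ if $f\in\cA^s(X)$ and $\Phi$ is a smooth map from a manifold to $\R^d$ with values in $X$.

Let $\mathcal P_N$ be the compact set of polynomial curves $[-1,1]\to X$ of degree at most $N$, and
\[
 \|f\|_{s,N}:=\sup_{\ga\in\mathcal P_N}\|f\circ\ga\|_{\La^s([-1/2,1/2])}.
\]
Note that $\sup_X|f|\le\|f\|_{s,N}$.

\begin{lemma}\label{lem:ub}
If $X$ is a H\"older set or subanalytic, then $\|f\|_{s,N}<\infty$ for all $f\in\cA^s(X)$ and all $N$.
\end{lemma}

\begin{proof}
If $X$ is subanalytic, then so is $\mathcal P_N$. By Hironaka's uniformization theorem \cite[Theorem 0.1]{BM}, $\mathcal P_N$ is the image of a compact analytic manifold $M$ under an analytic map. It suffices to apply the above remark to the induced map $M\times(-1,1)\to X$.

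For H\"older sets we use a variant of the curve lemma \cite[12.2]{KM}. Suppose that the norms of $f\circ\ga_j$ tend to $\infty$, where $\ga_j\in\mathcal P_N$. We may assume that $\ep_j:=\max|\ga_j-\ga|\le2^{-j^2}$ for some $\ga\in\mathcal P_N$. Choose smooth $\chi_1,\chi_2:\R\to[0,1]$ supported in $(\frac12,2)$ such that $\chi_1(1)=1$, $\chi_2(1)=0$, and $\chi_2=1$ wherever $0<\chi_1<1$. Fix $t_0\in[-\frac12,\frac12]$, and use epigraph coordinates if $\ga(t_0)\in\partial X$. The map
\[
 \Phi(u,t):=\ga(t)+\sum_{j\ge j_0}\Big(\chi_1(4^ju)\big(\ga_j(t)-\ga(t)\big)+C\ep_j^\al\chi_2(4^ju)e_d\Big)
\]
is smooth. For large $C$ and $j_0$ it takes values in $X$ when $t$ is near $t_0$. Since $\Phi(4^{-j},t)=\ga_j(t)$, the functions $f\circ\ga_j$ are bounded in $\La^s$ near $t_0$. As $t_0$ was arbitrary, we have a contradiction.
\end{proof}

Counterexamples will come from the next lemma.

\begin{lemma}\label{lem:bump}
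Let $h_j\in(0,1]$, and let $g_j:X\to\R$ be locally restrictions of smooth functions, with supports shrinking to a point of $\partial X$. Suppose that for each $\ga\in\cC^\infty(\R,X)$ and $k\in\N$ we have $(g_j\circ\ga)^{(k)}=O(h_j^{-k})$, locally uniformly on $\R$. If $h_j^s[g_j]_{n,\be}$ is unbounded, then some $f\in\cA^s(X)$ is smooth on $X^\circ$ and has $[f]_{n,\be}=\infty$.
\end{lemma}

\begin{proof}
Locally, $h_j^s|\Delta_\ta^r(g_j\circ\ga)|\le Ch_j^s\min\{1,\ta/h_j\}^r\le C\ta^s$. Hence $f_a:=\sum_ja_jh_j^sg_j\in\cA^s(X)$ for each $a\in\ell^1$. The sum is locally finite in $X^\circ$, so each difference quotient of $f_a^{(n)}$ depends continuously on $a$. If $[f_a]_{n,\be}$ were finite for all $a$, then $h_j^s[g_j]_{n,\be}$ would be bounded, by the Banach--Steinhaus theorem.
\end{proof}

\subsection{First examples of the escape property}\label{sec:examples}

It is enough to check \eqref{eq:E} for $x$ near each boundary point and for $|t|\le t_0$. Indeed, curves can be slowed down, and constant curves work away from $\partial X$.

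In an $\al$-set we have locally $\de(x+t^2e_d)\ge\max\{\de(x),c|t|^{2/\al}\}$, which gives \E{2/\al}. If each $x$ is the vertex of a truncated cone in $X$ of fixed shape, with unit axis $v_x$, then $\de(x+t^2v_x)\ge\max\{\de(x)-t^2,ct^2\}$ for small $t$. This gives \E{2}.

\section{Derivatives on sets with the escape property}\label{sec:suff}

In this section we prove Theorem \ref{A}. Put $s=\mu(n+\be)$ and fix an integer $r>s$. We may assume that $\de\le1$ on $X$. Let $c_0\le1$ and $N$ be the constants in \eqref{eq:E}. By Lemma \ref{lem:ub} we may assume that $\|f\|_{s,N}\le1$. The constants in Steps 1--3 are then independent of $f$. Note that $G:=f^{(n)}$ exists and is continuous on $X^\circ$.

Given $x\in X^\circ$, we write $h=\de(x)^{1/\mu}$ and let $\ga$ be the curve in \eqref{eq:E}.

\subsection*{Step 1. Approximation on small balls}

The curves $t\mapsto\ga(t)+c_0h^{\mu-1}(v_0+tv_1)$ with $|v_0|\le h$ and $|v_1|\le1$ belong to $\mathcal P_N$. Consider
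\[
 F(u_0,\ldots,u_d):=f\big(\ga(u_0+\cdots+u_d)+c_0h^{\mu-1}(u_1,\ldots,u_d)\big)
\]
on $[-\ta,\ta]^{d+1}$, where $\ta\le h/(2d+2)$. On each segment parallel to an axis, $F$ is the composite of $f$ with one of these curves. So $F$ is within $C\ta^s$ of a polynomial of degree at most $(d+1)r$.

Restrict to $u_0+\cdots+u_d=0$ and put $\rho=c_0h^{\mu-1}\ta/d\ge c\ta^\mu$. We obtain a constant $c_1\in(0,c_0)$ such that, for all $\rho\le c_1\de(x)$, the function $f$ is within $C\rho^{n+\be}$ of such a polynomial on the ball $B(x,\rho)$.

Choose $\varphi\in\cC^\infty_c(B(0,1))$ such that convolution with $\varphi$ reproduces polynomials of degree at most $(d+1)r$. Put $f_\rho:=f*\rho^{-d}\varphi(\cdot/\rho)$ and $U_\rho:=\{x:c_1\de(x)\ge\rho\}$. Then
\begin{equation}\label{eq:dyadic}
 |f_\rho^{(k)}-f_{\rho/2}^{(k)}|\le C\rho^{n+\be-k}\quad\text{on }U_\rho,\qquad k\le n+1,
\end{equation}
and, by summation,
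\begin{equation}\label{eq:approx}
 |G-f_\rho^{(n)}|\le C\rho^\be\quad\text{on }U_\rho .
\end{equation}
If $x\in U_\rho$, then $\ga+w\in\mathcal P_N$ for all $|w|\le\rho$. Integrating over $w$ gives
\begin{equation}\label{eq:transport}
 |\Delta^r_\ta(f^{(k)}_\rho\circ\ga)|\le C\ta^s\rho^{-k}\quad\text{on }[-\tfrac12,\tfrac12],\qquad k\le n+1 .
\end{equation}

\subsection*{Step 2. The H\"older estimate}

Let $M(\rho):=\sup_{U_\rho}|f_\rho^{(n+1)}|$, so that $M(\rho)\le C\rho^{-n-1}$. Fix a power $K$ of $2$ with $K^{1-\be}\ge2^{r+1}$. By \eqref{eq:dyadic},
\[
 |f_\rho^{(n+1)}|\le M(K\rho)+C\rho^{\be-1}\quad\text{on }U_{K\rho}.
\]
Let $\rho$ be small and $x\in U_\rho\setminus U_{K\rho}$. Put $\ta=Kh/c_0\asymp\rho^{1/\mu}$. The points $\ga(\ta),\ldots,\ga(r\ta)$ lie in $U_{K\rho}$, by \eqref{eq:E}. By \eqref{eq:transport}, the values of $f_\rho^{(n+1)}$ at these points determine its value at $x$ up to $C\rho^{\be-1}$. Hence
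\[
 M(\rho)\le2^rM(K\rho)+C\rho^{\be-1}.
\]
By the choice of $K$, iteration yields $M(\rho)\le C\rho^{\be-1}$.

Combining this with \eqref{eq:approx} for $\rho=|x-y|$, we get
\begin{equation}\label{eq:whitneyball}
 |G(x)-G(y)|\le C|x-y|^\be\quad\text{if }|x-y|\le\tfrac12c_1\de(x).
\end{equation}
Two arbitrary points $x,y$ of a ball in $X$ can be moved towards its center, in geometrically increasing steps, until their distance from $\partial X$ is at least $c|x-y|$. A bounded number of further steps connects them. Summing \eqref{eq:whitneyball} over all steps gives $[f]_{n,\be}\le C$.

\subsection*{Step 3. Boundedness}

Let $S(\rho):=1+\sup\{|G(x)|:\de(x)\ge\rho\}$, which is finite. Let $\de=\de(x)$ be small, and put $\ta=2h/c_0$ and $H=h^{1-\ep}$, where $\ep s=\be\mu/2$. Apply \eqref{eq:approx} and \eqref{eq:transport} with $\rho=c_0c_1\de$. By Whitney's inequality, there is a polynomial $R$ of degree $<r$ with
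\[
 |G\circ\ga-R|\le C(\de^\be+H^s\de^{-n})\le C\de^{\be/2}\quad\text{on }[0,H].
\]
On $[\ta,H]$ we have $1+|G\circ\ga|\le S(2\de)$, by \eqref{eq:E}. Therefore $|R'|\le CS(2\de)/H$ on $[0,H]$, and $|R(0)-R(\ta)|\le Ch^\ep S(2\de)$. Comparing $G(x)$ with $G(\ga(\ta))$, we find
\[
 1+|G(x)|\le(1+C\de^{\ep'})S(2\de)
\]
for some $\ep'>0$. Thus $S(\rho)\le(1+C\rho^{\ep'})S(2\rho)$ for small $\rho$, and so $S$ is bounded. The same argument applies to the derivatives of lower order. This proves (1), with the estimate
\begin{equation}\label{eq:quant}
 \sup_{X^\circ}|f^{(n)}|\le C\|f\|_{\mu(n+\be),N}.
\end{equation}

\subsection*{Step 4. Continuity up to the boundary}

Let $X$ be an $\al$-set. After multiplication by a cut-off function, $f$ is supported in a small neighborhood of a boundary point, where $X$ is an epigraph. By Lemma \ref{lem:ub}, the translates $f(\cdot+ue_d)$ are bounded with respect to $\|\cdot\|_{s,N}$ for small $u\ge0$. Hence so are the functions $g_u:=\Delta^r_{ue_d}f$.

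The even function $t\mapsto f(x+t^2e_d)$ is within $Cu^{s/2}$ of an even polynomial of degree $<r$ on $\{t^2\le ru\}$, uniformly in $x$. So $|g_u|\le Cu^{s/2}$. Since $\min\{u^{s/2},\ta^s\}\le u^{(s-s')/2}\ta^{s'}$, it follows that $\|g_u\|_{s',N}\le Cu^{(s-s')/2}$ for $n\mu<s'<s$. Applying \eqref{eq:quant} to $g_u$, with $s'$ in place of $s$, gives $|\Delta^r_{ue_d}G|\le Cu^{(s-s')/2}$. As the order of the differences in the definition of $\La^\kappa$ is immaterial,
\begin{equation}\label{eq:vertical}
 |G(x+ue_d)-G(x)|\le C_\kappa u^\kappa\quad\text{for }0<\kappa<\min\{1,\be\mu/2\}.
\end{equation}

If two points of $X^\circ$ at distance $\rho$ are lifted by $C\rho^\al e_d$, they lie in a common ball in $X$. So the values of $G$ at the original points differ by at most $C(\rho^{\al\kappa}+\rho^\be)$. In the same way $f$ and its derivatives of lower order are uniformly continuous on $X^\circ$. Since $f(x)=\lim_{t\to0}f(x+t^2e_d)$ also on $\partial X$, we obtain (2).

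Finally, let $d=2$ and $\mu>2$, so that \eqref{eq:vertical} holds with $\kappa=\be$. Suppose that $(y,z)$ and $(y',z')$ are joined in $X$ by a path of small length $\ell$. Then the epigraph contains $[y,y']\times[z+\ell,\infty)$. So $X$ contains the disc whose diameter has the endpoints $(y,z+2\ell)$ and $(y',z+2\ell)$. Now (3) follows from (1) and \eqref{eq:vertical}. \qed

\section{Necessity of the escape property on planar H\"older sets}\label{sec:hoelder}

Let $X\subseteq\R^2$ be an $\al$-set and $\mu>2$. We assume that \E{\mu} fails and show that condition (3) of Theorem \ref{B} fails. Put $m:=2/\al$. Then $\mu<m$, by Section \ref{sec:examples}.

\subsection{Horizontal mobility}

Near a boundary point $x_0$, the set $X$ agrees with
\[
 Y=\{(y,z):z\ge\psi(y)\},
\]
where $\psi$ is $\al$-H\"older on $\R$ and $\psi(y)=|y|^\al$ for large $|y|$. An \emph{arc with vertex} $(y,z)$ is a curve $t\mapsto(a(t),z+t^2)$ that lies in $Y$ for all $t\in\R$, where $a$ is a polynomial with $a(0)=y$. The growth of $\psi$ forces $\deg a\le m$, and it bounds the coefficients of $a$ locally uniformly in the vertex. Since $Y$ is an epigraph,
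\begin{equation}\label{eq:strip}
 a([-t,t])\times[z+t^2,\infty)\subseteq Y,\qquad t\ge0 .
\end{equation}
In particular, an arc remains an arc if it is lifted, or if $a$ is contracted towards $y$. For $x\in Y$ and $h>0$ we define
\[
 \Th(x,h):=\sup\Big\{\osc_{[-h,h]}a : a\text{ defines an arc with vertex }x+h^2e_2\Big\}.
\]
The choice $a(t)=y+ch^{m-1}t$ shows that
\begin{equation}\label{eq:lower}
 \Th(x,h)\ge ch^m .
\end{equation}

We shall use two facts on polynomials $a$ of degree at most $m$, valid for $t>0$:
\begin{enumerate}
\item[(P1)] $\osc_{[-t,t]}a\asymp\sum_{k\ge1}|a^{(k)}(0)|t^k$.
\item[(P2)] The mean $\bar a(t):=\frac12\int_{-1}^1a(ut)\,du$ has distance at least $c\osc_{[-t,t]}a$ from both endpoints of $a([-t,t])$.
\end{enumerate}
Both follow from the equivalence of norms in finite dimension. For (P2), compare the $L^1$- and sup-norms of $\max a-a$ and of $a-\min a$.

\begin{lemma}\label{lem:mob}
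If $\Th(x,h)\ge ch^\mu$ for all $x\in Y$ near $x_0$ and all $h\in(0,1]$, then \E{\mu} holds near $x_0$.
\end{lemma}

\begin{proof}
Let $x=(y,z)$ be an interior point near $x_0$, $\de=\de(x)$, and $h=\de^{1/\mu}$. After a contraction we find an arc with vertex $x+h^2e_2$ and $c\de\le\osc_{[-h,h]}a\le\de/2$. Put $\ga(t):=(\bar a(t),z+3t^2)$.

For $|t|\le h$, the point $\ga(t)$ lies above a point at distance at most $\de/2$ from $x$. So its distance from $\partial Y$ is at least $\de/2$. For $|t|\ge h$, this distance is at least
\[
 \min\Big\{t^2,\ c\osc_{[-|t|,|t|]}a\Big\}\ge c\,\de|t|/h,
\]
by \eqref{eq:strip}, (P2), and (P1). This is \eqref{eq:E} for small $t$.
\end{proof}

The next lemma transfers mobility from an arc to points above it, and to smaller scales. Its constant depends only on $m$.

\begin{lemma}\label{lem:transfer}
There is $\eta>0$ with the following property. Let $(b(t),z+t^2)$ be an arc, $v>0$, and $W=\osc_{[-v,v]}b$. Let $x=(y,z+v^2)$ be joined to $(b(0),z+v^2)$ by a horizontal segment in $Y$. If $y\in b([-v,v])$ or $|y-b(0)|\le\eta W$, then
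\[
 \Th(x,h)\ge\eta\,(h/v)^2\,W\qquad\text{for }0<h\le v .
\]
\end{lemma}

\begin{proof}
We only use that $Y$ is an epigraph and that $\deg b\le m$. So we may normalize $v=1$, $z=0$, and $b([-1,1])=[0,1]$. Let $I(u)$ be the maximal interval containing $b(0)$ such that $I(u)\times\{u^2\}\subseteq Y$. It increases with $u\ge0$ and contains $b([-u,u])$, and $y\in I(1)$. We need a polynomial $a$ with
\[
 a(0)=y,\qquad a(t)\in I\big(\sqrt{1+h^2+t^2}\big)\ \text{ for all }t,\qquad\osc_{[-h,h]}a\ge\eta h^2 .
\]

By symmetry, let $y\le\frac12$. Suppose that $a$ solves the problem for the point $0$, with oscillation at least $2\eta h^2$. Then $y+(1-y)a$ solves it for $0<y\le\frac12$. So it suffices to treat $y\le0$, with $2\eta$ in the last inequality. If $y=0$, choose $\si\in[-1,1]$ with $b(\si)=0$. If $y<0$, put $\si=0$. In both cases $-\eta\le y\le0\le b(\si)\le\eta$.

\emph{Case (i): $|b'(\si)|\ge\eta^{1/3}$.} If $y<0$, then $b\ge0$ on $[-1,1]$ and $b(0)\le\eta$ would give $|b'(0)|\le C\sqrt\eta$. So $y=0$, provided that $\eta$ is small. Take $a(t)=b(\si+ht/2)$. We have $(\si+ht/2)^2\le1+h^2+t^2$, and the oscillation is at least $c\eta^{1/3}h^2\ge2\eta h^2$, by (P1).

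\emph{Case (ii): $|b'(\si)|<\eta^{1/3}$.} Since $b\ge0$ at one of the points $\si\pm\eta^{1/6}$, Taylor's formula gives $b''(\si)\ge-C\eta^{1/6}$. Since $W=1$, we have $\sum_{k\ge2}|b^{(k)}(\si)|\ge c$. So the oscillation of $b$ on $[\si-t,\si+t]$ is at least $ct^2$ for $t\ge1$.

Let $B(t):=\frac12\int_{-1}^1b(\si+ut)\,du$. The interval $I(1+|t|)$ contains $0$, $1$, and $B(t)$. For $|t|\ge1$ it also contains $B(t)+ct^2$, by (P2). Hence there is $c_2>0$, independent of $\eta$, such that
\begin{equation}\label{eq:room}
 \big[\tfrac12B(t),\ \tfrac12B(t)+c_2t^2\big]\subseteq I(1+|t|)\quad\text{for all }t .
\end{equation}
Put
\[
 a_0(t):=y+\tfrac12\big(B(t)-b(\si)\big)+c_2t^2 .
\]
We have $B(t)-b(\si)=b''(\si)t^2/6+O(t^4)$. So there is $t_0\in(0,1)$, independent of small $\eta$, such that
\[
 y+\tfrac12c_2t^2\le a_0(t)\le1\quad\text{for }|t|\le t_0 .
\]
For these $t$, therefore, $a_0(t)\in I(1)$. For $|t|\ge t_0$, the value $a_0(t)$ lies in the interval \eqref{eq:room}, provided that $2\eta\le c_2t_0^2$. Thus $a_0(t)\in I(\sqrt{1+L^2t^2})$ for all $t$, where $L=2/t_0$. Now $a(t)=a_0(t/L)$ is admissible, and its oscillation on $[-h,h]$ is at least $c_2h^2/(2L^2)\ge2\eta h^2$ for small $\eta$.
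\end{proof}

\subsection{Construction of the counterexample}

By Lemma \ref{lem:mob} there is a boundary point $x_0$ such that
\[
 \ep(x,h):=\Th(x,h)/h^\mu,\qquad 0<h\le1,
\]
takes arbitrarily small values with $x\in Y$ arbitrarily close to $x_0$.

\subsection*{Step 1. Selection of a point and a scale}

We claim that there are pairs $(x,h)$ with $|x-x_0|$, $h$, and $\ep:=\ep(x,h)$ arbitrarily small such that
\begin{gather}
 \Th(x',H)>\ep H^\mu\quad\text{if }x'\in Y,\ 2h\le H\le1,\ |x'-x|\le4H,\label{eq:up}\\
 \Th(x,h/8)\ge8^{-m-1}\Th(x,h).\label{eq:down}
\end{gather}
The argument is of the type used in Zalcman's rescaling lemma \cite{Z}. Start with a pair near $x_0$ for which $\ep(x,h)=\ep_0$ is small. If \eqref{eq:up} fails, pass to an offending pair $(x',H)$. Otherwise, if \eqref{eq:down} fails, pass to $(x,h/8)$. Repeat.

No move increases $\ep(x,h)$. Each move divides $\Psi:=\Th(x,h)/h^m=\ep(x,h)h^{\mu-m}$ by at least $\min\{2^{m-\mu},8\}>1$. By \eqref{eq:lower}, the process stops. Since $h^{m-\mu}\le\ep_0/\Psi$ throughout, the sum of all scales that occur is at most $C\ep_0^{1/(m-\mu)}$. This also bounds the total displacement of $x$, and the claim follows.

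Fix such a pair, translate $x$ to the origin, and put $w:=\Th(x,h)=\ep h^\mu$. The constants below do not depend on the pair. Let $V$ be the connected component of $Y\cap\{z<h^2/2\}$ that contains $x$. It is relatively open in $Y$. Put
\[
 D:=\{(y,z)\in V:|y|\le w,\ z\ge0\}.
\]

\subsection*{Step 2. All points of $D$ have small mobility}

We show that
\begin{equation}\label{eq:small}
 \Th(x_1,h/4)\le w/\eta\qquad\text{for }x_1=(y_1,z_1)\in D .
\end{equation}
Take an arc with vertex $x_1+(h/4)^2e_2$, and suppose that its oscillation $W$ on $[-h/4,h/4]$ exceeds $w/\eta$. Lift it so that its vertex is $(y_1,\frac9{16}h^2)$. By the definition of $V$, the point $x_2=(0,\frac58h^2)$ is joined horizontally to $(y_1,\frac58h^2)$ in $Y$. Also $|y_1|\le\eta W$. Lemma \ref{lem:transfer} with $v=h/4$ gives $\eta W\le\Th(x_2,h/4)\le\Th(x,h)=w$, a contradiction.

\subsection*{Step 3. All arcs are slow in $D$}

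We show that there is $K\ge4$ such that, if an arc $(b(t),z_0+t^2)$ passes through $x_1\in D$ at a time $t_1$ with $|t_1|\le\frac12$, then
\begin{equation}\label{eq:slow}
 |t_1|\le Kh\qquad\text{and}\qquad|b^{(k)}(t_1)|\le Cwh^{-k}\quad(k\ge1).
\end{equation}

Suppose that $v:=|t_1|>Kh$, and let $W=\osc_{[-v,v]}b$. Lemma \ref{lem:transfer} at $x_1$ and \eqref{eq:small} give
\begin{equation}\label{eq:W}
 W\le C(v/h)^2w\le CK^{2-\mu}\ep v^\mu .
\end{equation}
For large $K$, the vertex $x'=(b(0),z_0)$ thus satisfies $|x'-x|\le W+w+v^2+h^2\le2v$. By \eqref{eq:up} with $H=v/2$, there is an arc with vertex $x'+(v/2)^2e_2$ whose oscillation $\widetilde W$ on $[-\tilde v,\tilde v]$, where $\tilde v=\sqrt3\,v/2$, exceeds $\ep(v/2)^\mu$.

At time $\tilde v$ this new arc is at the height of $x_1$. Moreover, $|y_1-b(0)|\le W\le\eta\widetilde W$ for large $K$, and the horizontal segment from $x_1$ to $(b(0),z_1)$ lies in $Y$ by \eqref{eq:strip}. So Lemma \ref{lem:transfer} applies to the new arc as well, and $\widetilde W$ obeys the bound \eqref{eq:W}. Since $\mu>2$, this is impossible for large $K$. Hence $|t_1|\le Kh$.

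It follows that $z_0+(t_1+t/(8K))^2\le z_1+(h/4)^2+t^2$ for all $t$. So $b(t_1+t/(8K))$ defines an arc with vertex $x_1+(h/4)^2e_2$. The second part of \eqref{eq:slow} follows from \eqref{eq:small} and (P1).

\subsection*{Step 4. The bump function}

Let $n\in\N$ and $\be\in(0,1)$. Choose $\chi_1\in\cC_c^\infty(-1,1)$ with $\chi_1(u)=u^{n+1}$ on $[-\frac12,\frac12]$, and $\chi_2\in\cC_c^\infty(0,\frac12)$ with $\chi_2=1$ on $[\frac18,\frac38]$. Put
\[
 g(y,z):=\chi_1(y/w)\,\chi_2(z/h^2)\ \text{ on }V,\qquad g:=0\ \text{ elsewhere}.
\]
Then $g$ is supported in $D$ and is locally the restriction of a smooth function. We regard it as a function on $X$.

By \eqref{eq:down} and \eqref{eq:strip}, $V$ contains $I\times[h^2/32,h^2/2)$ for an interval $I\subseteq[-w/2,w/2]$ of length $cw$. So $X$ contains a disc of diameter $cw$ on which $g=(y/w)^{n+1}$. Hence
\begin{equation}\label{eq:large}
 h^{\mu(n+\be)}[g]_{n,\be}\ge c\,(h^\mu/w)^{n+\be}=c\,\ep^{-(n+\be)}.
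\end{equation}

It remains to show that $(g\circ\ga)^{(k)}=O(h^{-k})$ locally, for each smooth curve $\ga=(y,z)$ in $X$. After a reparametrization we may assume that $\ga$ lies in $Y$ and is bounded on $\R$ together with each derivative. Let $R$ be the Taylor polynomial of $y(t_0+\cdot)$ of degree $\lceil m\rceil-1$. Then $|y(t_0+t)-R(t)|\le C|t|^m$ for all $t_0$ and $t$. After slowing $\ga$ down by a fixed factor, this constant is as small as we please, and $|z'|,|z''|\le1$. Then
\[
 \big(R(t),\ z(t_0)+z'(t_0)t+t^2\big)\in Y\quad\text{for all }t .
\]
Up to a shift of time, this is an arc that passes through $\ga(t_0)$ at time $t_1=z'(t_0)/2$. If $\ga(t_0)\in D$, then \eqref{eq:slow} gives $|z'(t_0)|\le2Kh$ and $|y^{(k)}(t_0)|\le Cwh^{-k}$ for $1\le k<m$. For $k\ge m$ the latter bound follows from \eqref{eq:lower}. Thus the $k$-th derivatives of $y/w$ and $z/h^2$ at $t_0$ are $O(h^{-k})$ for all $k\ge1$. The chain rule gives the assertion.

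Letting $\ep\to0$ in \eqref{eq:large} and applying Lemma \ref{lem:bump}, we obtain $f\in\cA^{\mu(n+\be)}(X)$ with $[f]_{n,\be}=\infty$. Theorem \ref{B} is proved for H\"older sets. \qed

\section{The loss of regularity on planar subanalytic sets}\label{sec:sub}

\subsection{The exponents of a horn}\label{sec:normal}

Let $X\subseteq\R^2$ be simple and subanalytic, hence semianalytic \cite[Theorem 6.1]{BM}. Near each boundary point, $X$ is a single sector between two analytic half-branches. If its angle is positive, then the cone condition of Section \ref{sec:examples} holds nearby, and so does \E{2}. Otherwise we have a horn, which in suitable orthonormal coordinates is
\[
 \{(x,y):x\ge0,\ \phi_1(x)\le y\le\phi_2(x)\},
\]
where $\phi_1<\phi_2$ are convergent Puiseux series with exponents $>1$.

Let $p$ be the leading exponent of $\phi_2-\phi_1$. Let $\phi$ be the sum of the terms with exponents $<p$; these are common to $\phi_1$ and $\phi_2$. Let $\nu$ be the least common denominator of the exponents of $\phi$, with $\nu=1$ if $\phi=0$. Put
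\[
 \xi:=x^{1/\nu},\qquad P:=\nu p .
\]
We now choose a polynomial $\pi$ and write $\zeta:=y-\pi(\xi)$ and $\zeta_i(\xi):=\phi_i(x)-\pi(\xi)$.

\emph{Type I: some polynomial $\pi(\xi)$ lies between $\phi_1$ and $\phi_2$ near $0$.} We put $Q:=\infty$, so that $J=T=1$. Here $\zeta_1\le0\le\zeta_2$. After a change of the sign of $y$ we may assume that $\zeta_2\asymp\xi^P$.

\emph{Type II: there is no such polynomial.} Write $\phi_i-\phi=d_i\xi^P+\cdots$, where $d_1<d_2$. Then $P\notin\Z$, and $d_1<0<d_2$ is excluded. After a change of the sign of $y$ we have $0\le d_1<d_2$. The series $\phi_1$ contains a non-integral power of $\xi$, since otherwise a truncation plus a high power of $\xi$ would lie in the horn. Let $Q\ge P$ be the first non-integral exponent, and let $\pi$ be the sum of the preceding terms of $\phi_1$. As the horn is not of type I, the coefficient of $\xi^Q$ is positive and $[P,Q]\cap\Z=\emptyset$. So
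\[
 \zeta_1\asymp\xi^Q,\qquad\zeta_2\asymp\xi^P,\qquad J\ge2 .
\]

In both cases $\zeta=O(\xi^P)$ on the horn, and the terms of $\pi$ of degree $<P$ are those of $\phi$. We put $b_j:=\lceil jP\rceil$. In type II, for $j<J$ and $P\sx\le\sy\le Q\sx$, we have
\begin{equation}\label{eq:cone}
\begin{gathered}
 \{jP\}\sx\le j\sy-(b_j-1)\sx\le\{jQ\}\sx,\\
 (1-\{jQ\})\sx\le b_j\sx-j\sy\le(1-\{jP\})\sx,
\end{gathered}
\end{equation}
with equality on the respective boundary rays. We shall use this for the logarithmic coordinates defined by $\xi=\la^{\sx}$ and $\zeta=\la^{\sy}$, where $\la$ is small.

\subsection{Fast curves}

\begin{proposition}\label{prop:fast}
Near a horn, \E{2P/T} holds.
\end{proposition}

\begin{proof}
The argument for type I will not use the minimality of $\nu$. So it also covers type II with $P=Q$. Indeed, in that case $T=1/J$, and $\pi+\frac12(d_1+d_2)\xi^P$ is a polynomial in $\xi^{1/J}$ that lies in the horn. We may therefore assume that $P<Q$.

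For small $\la>0$ we construct polynomials $A,B$ of bounded degree with non-negative coefficients and $A(0)=B(0)=1$, such that for $0\le u\le1$
\begin{equation}\label{eq:AB}
 A\le C/\la,\qquad u\la^{-T}\le B-1\le C(A^P-1),
\end{equation}
and, in type II,
\begin{equation}\label{eq:AB2}
 \la^{Q-P}(A^Q-1)\le C(B-1).
\end{equation}
In type I take $A=B=1+u/\la$.

In type II, define a polygonal path $(\sx(\ta),\sy(\ta))$ in the cone $P\sx\le\sy\le Q\sx$, starting at $(1,P)$ at time $0$. For $j=1,\ldots,J-1$ in turn, it moves with velocity $-(j,b_j-1)$ until it meets $\sy=Q\sx$, and then with velocity $-(j,b_j)$ until it meets $\sy=P\sx$. The middle terms in \eqref{eq:cone} are constant on the respective legs, so this round trip multiplies $\sx$ by $\theta_j$. Finally, the path moves with velocity $-(J,b_J-1)$ to the ray $J\sy=b_J\sx$, and with velocity $-(J,b_J)$ to the origin. The total time is
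\[
 \sum_{j<J}\frac{\theta_1\cdots\theta_{j-1}(1-\theta_j)}j+\frac{\theta_1\cdots\theta_{J-1}}J=T .
\]

Let the $i$-th leg start at time $\ta_i$ and have velocity $-(k_i,l_i)$, and put $k_0=l_0=0$. Since $P>1$, both sequences are non-decreasing and $k_1,l_1\ge1$. Put
\[
 A(u):=\prod_i\big(1+u\la^{\ta_i-T}\big)^{k_i-k_{i-1}},\qquad
 B(u):=\prod_i\big(1+u\la^{\ta_i-T}\big)^{l_i-l_{i-1}} .
\]
For $u\le\la^T$ we have $A-1\asymp B-1\asymp u\la^{-T}$. For $u=\la^{T-\ta}$ with $0\le\ta\le T$ we have $A,B\ge2$, $A\asymp\la^{\sx(\ta)-1}$, and $B\asymp\la^{\sy(\ta)-P}$. As the path stays in the cone, \eqref{eq:AB} and \eqref{eq:AB2} follow.

Now take an interior point near the tip, with coordinates $(\xi_0,\zeta_0)$ and distance $\de_0$ from $\partial X$. Put $\la=K\xi_0$ and define $\ga$ by
\[
 \xi=\xi_0A(t^2),\qquad\zeta=\zeta_0+\ep\,\xi_0^P\big(B(t^2)-1\big).
\]
This is a polynomial curve in the coordinates $(x,y)$. For $|t|\le1$ it satisfies $\xi\le C/K$, so it stays near the tip if $K$ is large. By \eqref{eq:AB},
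\[
 \zeta_2(\xi)-\zeta_2(\xi_0)\ge c\,\xi_0^P(A^P-1)\ge c\,\xi_0^P(B-1).
\]
In type I, $\zeta_1$ is non-increasing near $0$. In type II, \eqref{eq:AB2} gives
\[
 \zeta_1(\xi)-\zeta_1(\xi_0)\le C\xi_0^Q(A^Q-1)\le CK^{P-Q}\xi_0^P(B-1).
\]
Choose $\ep$ small and then $K$ large. Then both $\zeta_2-\zeta$ and $\zeta-\zeta_1$ exceed their initial values by at least $c\,\xi_0^{P-T}t^2$. Since $\de\asymp\min\{\zeta_2-\zeta,\zeta-\zeta_1\}$ and $\de_0\le C\xi_0^P$, we obtain
\[
 \de(\ga(t))\ge c\big(\de_0+\de_0^{1-T/P}t^2\big)\ge c\big(\de_0+\de_0^{1-T/(2P)}|t|\big).\qedhere
\]
\end{proof}

\subsection{No smooth curve is faster}

\begin{lemma}\label{lem:speed}
Let $(x(t),y(t))$ be a smooth curve in $X$, $I$ a compact interval, $\ta_0>T/2$, and $k\ge1$. Then $|x^{(k)}|\le Cx\,\xi^{-k\ta_0}$ at all times in $I$ at which the curve is near the tip of the horn and $x>0$.
\end{lemma}

\begin{proof}
Otherwise there are $t_i\in I$ with $\la=\la_i:=\xi(t_i)\to0$ and $|x^{(k)}(t_i)|\ge\la^{\nu-k\ta_0}$. We shift $t_i$ to $0$ and suppress the index $i$. All limits and asymptotic statements refer to a fixed free ultrafilter on the indices. For a sequence $a$ of real numbers put $\ord a:=\lim\log|a|/\log\la$.

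Let $x_l$ be the Taylor coefficients of $x$ at $0$. Then $\ord x_l\ge0$ and $\ord x_0=\nu$. The function
\[
 \sx(\ta):=\frac1\nu\min_{l\ge0}(\ord x_l+l\ta),\qquad\ta>0,
\]
is positive, non-decreasing, concave, and piecewise linear. It equals $1$ precisely on an interval $[\ta_1,\infty)$, and $\ta_1\ge\ta_0$ by assumption. We reach a contradiction by showing that $\ta_1\le T/2$.

\textbf{Step 1.} \emph{The slopes of $\sx$ are even integers.} Let $[\ta',\ta'']\subseteq(0,\ta_1)$ contain no break point of $\sx$, and let $l/\nu$ be the slope there. On the set $\la^{\ta''}\le|t|\le2\la^{\ta'}$, Taylor's formula gives
\[
 x(t)=x_lt^l(1+O(\la^\ep))
\]
for some $\ep>0$. Since $x\ge0$, the integer $l$ is even and $x_l>0$.

Call a sequence of functions on this set \emph{Laurent} if, for every $L$, it is within $O(\la^L)$ of Laurent polynomials in $t$ whose degrees are bounded independently of $i$. By Taylor's formula and the binomial series, $y$ and all powers of $x/(x_lt^l)$ are Laurent. So $\xi^e$ is Laurent if $el/\nu\in2\N$.

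Suppose that $l/\nu\notin2\N$. The integer $\nu$ and the exponents $e<P$ that occur in $\pi$ have greatest common divisor $1$. Since $l$ is even, one of these exponents satisfies $el/\nu\notin2\N$. Take the least one. Subtracting the terms of $\pi(\xi)$ of lower degree from $y$, we obtain a Laurent sequence of the form $\pi_e\xi^e(1+o(1))$ with $\pi_e\ne0$. Substitute $t=\la^{\ta'}u$ and normalize. Then $|u|^{el/\nu}$ is a uniform limit on $1\le|u|\le2$ of Laurent polynomials of bounded degree. Hence it is a Laurent polynomial there, which is false.

So $l/\nu=2j$ for an integer $j\ge1$. In type I this already gives $\ta_1\le\frac12=T/2$.

\textbf{Step 2.} \emph{In type II, if $j<J$, then $\sx(\ta')\ge\theta_j\sx(\ta'')$.} By Step 1, $\zeta$ is Laurent. Write $\zeta=\sum_ea_et^e+O(\la^{Q+1})$ and put $\sy(\ta):=\min_e(\ord a_e+e\ta)$ on $[\ta',\ta'']$. The maximum of a Laurent polynomial of bounded degree on $\la^\ta\le|t|\le2\la^\ta$ is comparable to its largest term. So $c\xi^Q\le\zeta\le C\xi^P$ implies $P\sx\le\sy\le Q\sx$.

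The function $\sy$ is concave. Its slopes are even, because $\zeta>0$ and a single term dominates away from the break points. Hence there is $\ta^*\in[\ta',\ta'']$ such that these slopes are at least $2b_j$ to the left of $\ta^*$ and at most $2(b_j-1)$ to the right. Then $b_j\sx-j\sy$ is non-increasing on $[\ta',\ta^*]$, and $j\sy-(b_j-1)\sx$ is non-increasing on $[\ta^*,\ta'']$. By \eqref{eq:cone},
\[
 (1-\{jP\})\sx(\ta')\ge(1-\{jQ\})\sx(\ta^*),\qquad\{jQ\}\sx(\ta^*)\ge\{jP\}\sx(\ta''),
\]
and the assertion follows.

\textbf{Step 3.} Let $Z_j\ge0$ be the infimum of $\sx$ over the set where its slope is at most $2j$. Then $Z_0=1$, and $Z_j\ge\theta_1\cdots\theta_j$ for $j<J$ by Step 2. Therefore
\[
 2\ta_1=\sum_{j\ge1}\frac{Z_{j-1}-Z_j}j=1-\sum_{j\ge1}\frac{Z_j}{j(j+1)}\le T.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:horn}
If $X$ has a horn with $2P/T>\mu$, then for all $n\in\N$ and $\be\in(0,1)$ there is $f\in\cA^{\mu(n+\be)}(X)$ with $[f]_{n,\be}=\infty$.
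\end{proposition}

\begin{proof}
Choose $T/2<\ta_0<\ta<P/\mu$, and $\chi\in\cC_c^\infty(1,4)$ with $\chi=1$ on $[2,3]$. For small $\la$ put $h:=\la^\ta$ and
\[
 g:=\chi(x/\la^\nu)\,(\zeta/\la^P)^{n+1}
\]
on the horn, extended by zero to $X$. The part of the horn where $2\le x/\la^\nu\le3$ contains a disc of radius $c\la^P$. So
\[
 h^{\mu(n+\be)}[g]_{n,\be}\ge c\la^{(\ta\mu-P)(n+\be)}\to\infty\quad\text{as }\la\to0 .
\]

Let a smooth curve meet the support of $g$ at a time $t_0$ in a fixed compact interval. By Lemma \ref{lem:speed}, for small $\la$ and $|t-t_0|\le h$ we have $x\asymp\la^\nu$ and $(x/\la^\nu)^{(k)}=O(\la^{-k\ta_0})$. Hence $\zeta=O(\la^P)$ and $\zeta^{(k)}=O(\la^{-k\ta_0})$ on this interval. If $L(\ta-\ta_0)\ge P$, then the Taylor polynomial of $\zeta$ at $t_0$ of degree $L-1$ is also $O(\la^P)$ there. Since $L$ can be arbitrarily large, $\zeta^{(k)}(t_0)=O(\la^Ph^{-k})$ for every $k$. So the $k$-th derivative of $g$ along the curve is $O(h^{-k})$, and Lemma \ref{lem:bump} applies.
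\end{proof}

\subsection{Proof of Theorem \ref{D} and end of the proof of Theorem \ref{B}}

Let $\mu_0$ be the number described in Theorem \ref{D}. By Section \ref{sec:normal} and Proposition \ref{prop:fast}, $X$ has \E{\mu} for all $\mu\ge\mu_0$. If $2\le\mu<\mu_0$, then condition (3) of Theorem \ref{B} fails, by Proposition \ref{prop:horn}. Then \E{\mu} fails as well, by Theorem \ref{A}. \qed

\section{On the optimality of the results}\label{sec:opt}

\subsection{Proof of Corollary \ref{C}}

If $s>n\mu(X)$, apply Theorem \ref{A} with $\mu>\mu(X)$ and $\be>0$ such that $\mu(n+\be)\le s$.

Let $s<n\mu(X)$. If $\mu(X)>2$, choose $2<\mu<\mu(X)$ and $\be\in(0,1)$ with $\mu(n-1+\be)\ge s$. The proof of Theorem \ref{B} gives $f\in\cA^s(X)$, smooth on $X^\circ$, with $[f]_{n-1,\be}=\infty$. Thus $f^{(n)}$ is unbounded.

If $\mu(X)=2$, we may increase $s$ so that $n-1<s/2<n$. Let $\ell$ be a non-constant affine function with $\min_X\ell=0$. As in \cite[Section 5]{R21}, take $f=\ell^{s/2}$, whose $n$-th derivative is unbounded. We can write $f=\sum_{j\ge j_0}2^{-js}\chi(4^j\ell)$ with $\chi\in\cC^\infty_c(0,\infty)$. For a smooth curve $\ga$ in $X$, Glaeser's inequality \cite{Gl} gives $|(\ell\circ\ga)'|\le C\sqrt{\ell\circ\ga}$ locally. So the $k$-th derivative of $\chi(4^j\ell\circ\ga)$ is $O(2^{jk})$. The $r$-th differences of $f\circ\ga$ are therefore at most $C\sum_j2^{-js}\min\{1,2^j\ta\}^r\le C\ta^s$, and $f\in\cA^s(X)$. \qed

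\subsection{Higher dimensions}

In $\R^3$, curves that pass through a narrow neck can be faster than those that move away from the boundary.

\begin{example}\label{ex}
The set
\[
 X=\{(x,y,z):|x|\le1,\ 0\le z\le1,\ |y|\le x^2+z^2\}
\]
is a semialgebraic $\frac12$-set, with Lipschitz boundary away from the origin. It does not have \E{3}, but $[f]_{0,\be}<\infty$ for all $f\in\cA^{3\be}(X)$ and $0<\be<\frac13$.

Suppose that $(x(t),y(t),z(t))$ satisfies \eqref{eq:E} with $\mu=3$ at the point $(\la,0,\la^2)$, where $\la$ is small. Then
\[
 x^2+z^2\ge c(\la^2+\la^{4/3}|t|).
\]
Since $z\ge0$, we have $z(t)\le z(t)+z(-t)\le2\la^2+Ct^2$. So $z=o(\la)$ for $|t|\le H:=\la^{3/5}$, and $x$ cannot vanish on $[-H,H]$. In the same way, then, $x(H)\le2\la+CH^2\le C\la$. This contradicts the displayed inequality at $t=H$.

Now let $f\in\cA^{3\be}(X)$. By Lemma \ref{lem:ub}, $f$ changes by $O(t^{3\be})$ in time $t$ along each of the curves below. As in Step 2 of Section \ref{sec:suff}, it suffices to show that $f$ changes by $O(\rho^\be)$ along each segment in $X$ of length $\rho$ parallel to an axis. Away from the origin this follows from the Lipschitz case of \cite[Theorem A]{R21}.

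Near the origin, segments in the $x$- and $z$-directions are traversed in time $O(\sqrt\rho)$, by increasing $|x|$ or $z$ by $t^2$. Consider $(x,y,z)$ and $(x,y+\rho,z)$, and put $\la^2=x^2+z^2$. There are two ways to connect them.
\begin{enumerate}
\item Multiply $(x,z)$ by $1+t^2/\la$ for both points, and add $\la t^2$ to the $y$-coordinate of the first. The two curves lie in $X$ and meet at time $\sqrt{\rho/\la}$.
\item Any point $(x,u\la^2,z)$ with $|u|\le1$ is joined to $(z,0,z)$ in time at most $2\la$, along $t\mapsto(t,u(z^2+t^2),z)$ followed by $t\mapsto(t,u(z^2-t^2),z)$.
\end{enumerate}
Since $\min\{\la,\sqrt{\rho/\la}\}\le\rho^{1/3}$, the assertion follows.
\end{example}

\subsection{Open problem}

For $d\ge3$ our results only give the upper bound $\mu(X)$ for the loss. We do not know a geometric condition that is necessary and sufficient in that case. Nor do we know whether the infimum of all $s$ for which $\cA^s(X)\subseteq\cC^n(X)$ is proportional to $n$ for every H\"older set, as it is in the plane.

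\end{document}
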